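\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fl}{\overline{\mathbb{F}}_\ell}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A short proof of the distribution of sandpile groups of supersingular isogeny graphs}
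\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Munier and Shnidman determined how the $\ell$-part of the sandpile group of the supersingular $q$-isogeny graph in characteristic $p$ is distributed as $q$ varies. We give a shorter proof, for the same primes $\ell$. Their explicit formula turns out to be the size of a single conjugacy class in $\GL_2$. In place of Ribet's theorem on the Galois image of $J_0(p)$, which their proof quotes, we give a direct argument starting from a transvection at $p$.
\end{abstract}

\maketitle

\section{Introduction}

The Laplacian of a finite connected graph has a cokernel whose torsion subgroup is known as the Jacobian, or sandpile group, of the graph. For random graphs, the Sylow subgroups of the Jacobian obey laws of Cohen--Lenstra type, by work of Wood \cite{Wood} and M\'esz\'aros \cite{Meszaros}. Munier and Shnidman \cite{MS} found a different law for supersingular isogeny graphs. The purpose of this note is to simplify its proof.

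Fix a prime $p\equiv 1 \pmod{12}$. There are $n=(p-1)/12$ supersingular elliptic curves over $\overline{\F}_p$, up to isomorphism. For a prime $q\neq p$, joining them by their $q$-isogenies gives a connected $(q+1)$-regular graph $X_{p,q}$, with adjacency operator $T_q$ and Laplacian $L_q=q+1-T_q$ on $\Z^n$. If $M\subset\Z^n$ is the group of vectors with coordinate sum zero, the Jacobian of this graph is
\[J_{p,q}=M/L_q\Z^n.\]
We assume $n>1$, since otherwise all of these groups vanish.

\subsection{Results}
The operators $T_q$ on $M$ generate a commutative ring $\T$, the Hecke algebra, which acts on every $J_{p,q}$. Throughout the paper, $\ell$ is a prime with
\[\ell\nmid 6n\Disc(\T).\]
The case $\ell=p$ is included. The ring $\T_\ell=\T\otimes\Z_\ell$ is then a product $\prod_{i=1}^t\cO_i$ of unramified extensions of $\Z_\ell$, say of degrees $d_i$. Let $\mu$ denote the Haar measure of total mass one on
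\[\GG_\ell=\{g\in\GL_2(\T_\ell):\det g\in\Z_\ell^\times\},\]
and let $\Prob$ denote the natural density of a set of primes $q$. Isomorphisms below are those of $\T_\ell$-modules. We prove the two main results of \cite{MS}, which are Theorems 1 and 2 there. (All our references to that paper are to its arXiv version.)

\begin{theorem}[Munier--Shnidman]\label{thm:haar}
Every finite $\T_\ell$-module $G$ satisfies
\[\Prob(J_{p,q}[\ell^\infty]\simeq G)=\mu\{g\in\GG_\ell:\T_\ell/\det(g-1)\T_\ell\simeq G\}.\]
\end{theorem}

The only modules that can occur are $G_\bk=\prod_i\cO_i/\ell^{k_i}\cO_i$, for $\bk\in\Z_{\geq0}^t$.

\begin{theorem}[Munier--Shnidman]\label{thm:explicit}
Among the primes $q\not\equiv1\pmod\ell$, those with $J_{p,q}[\ell^\infty]\simeq G_\bk$ have relative density
\[\frac1{\#G_\bk}\prod_{i\,:\,k_i=0}\left(1-\frac1{\ell^{d_i}-1}\right).\]
\end{theorem}

\subsection{Proofs}
As in \cite{MS}, we write $L_q$ as $\det(\Frob_q-1)$ on the Tate module of $J_0(p)$ and apply Chebotarev's theorem. Two substantial steps remain, and we simplify both.

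The first is to show that the Galois image is all of $\GG_\ell$. Munier and Shnidman quote this from Ribet \cite{Ribet97}, who derives it from a general theory of semistable representations over products of finite fields. We prove it in Section \ref{sec:image}. The hypothesis $\ell\nmid n$ provides one Galois element that acts as a transvection on every factor modulo $\ell$. With this element, one orbit count and one identity between fractions determine each factor and show that the factors are independent. We need neither the list of subgroups of $\PGL_2$ nor the automorphism groups of $\PSL_2$, and no dihedral or exceptional cases arise. We do quote Mazur's irreducibility theorem and the standard local descriptions of $J_0(p)$ at $p$ and $\ell$.

The second step is to evaluate the measure. In \cite[\S5]{MS} this takes several pages of sums over the valuations of matrix entries, and the authors suggest that group theory might do better. It does: when $D\not\equiv 1\pmod\ell$, the matrices modulo $\ell^k$ with $\det g=D$ and $\det(g-1)=0$ form the conjugacy class of $\diag(1,D)$.

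A reader who grants Ribet's theorem, as \cite{MS} does, may skip Section \ref{sec:image}. What is left proves both theorems in about a page.

\subsection{Remarks and earlier work}
Our proof shows that the law in Theorem \ref{thm:explicit} is the law of $\T_\ell/(x-1)\T_\ell$ for a Haar-random \emph{unit} $x\in\T_\ell^\times$. The naive Cohen--Lenstra prediction in \cite{MS} lets $x$ range over all of $\T_\ell$, and this accounts for the bias found there. The same local probabilities over $\Z_\ell$ occur in Howe's work on the orders of elliptic curves over finite fields \cite{Howe}. For general counts of matrices by trace and determinant, see \cite{Gekeler,CH}.

Section \ref{sec:image} keeps the usual plan of Serre and Ribet (one factor, then products, then lifting), and its tools are classical. Transvections arising from multiplicative reduction, and the lifting argument, go back to Serre \cite[Ch.~IV]{Serre}. For toric reduction in higher dimension, and for the use of commutators to treat products, see Ribet \cite{Ribet76}. Lemma \ref{lem:pgl}(a) is a case of the theorem of Moore and Dickson, and part (b) is a form of the theorem of Schreier and van der Waerden on isomorphisms of $\PSL_2$. Counting on the projective line is a well-known approach to (a); see Faber \cite{Faber} and the recent treatment by Flavell \cite{Flavell}. Equation \eqref{eq:hua} is a version of Hua's identity. Our contribution is the short route through these ideas.

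\section{Jacobians of supersingular isogeny graphs}\label{sec:jac}

Let $V_\ell$ be the $\ell$-adic Tate module of the modular Jacobian $J_0(p)$. We use two standard facts.
\begin{itemize}
\item (Eichler; see \cite[Thm.~3.1]{Emerton} and \cite[Ch.~1]{DDT}.) Sending $T_q$ to the $q$-th Hecke operator embeds $\T$ in the ring of endomorphisms of $J_0(p)$ over $\Q$. The module $M\otimes\Q$ is free of rank one over $\T\otimes\Q$, and $V_\ell\otimes\Q$ is free of rank two over $\T_\ell\otimes\Q$.
\item (Eichler--Shimura; see \cite[Ch.~1]{DDT}.) At a prime $q\nmid p\ell$, the module $V_\ell$ is unramified, and $\Frob_q$ has characteristic polynomial $x^2-T_qx+q$ over $\T_\ell\otimes\Q$.
\end{itemize}
As $\T_\ell$ is a product of principal ideal domains, $M_\ell=M\otimes\Z_\ell$ and $V_\ell$ are free over it, of ranks one and two. We obtain a representation $\rho\colon G_\Q\to\GG_\ell$ whose determinant is the cyclotomic character.

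\begin{lemma}\label{lem:coker}
For $q\nmid p\ell$, we have $J_{p,q}[\ell^\infty]\simeq\T_\ell/\det(\rho(\Frob_q)-1)\T_\ell$.
\end{lemma}

\begin{proof}
Since $\ell\nmid n$, we have $\Z_\ell^n=M_\ell\oplus\Z_\ell(1,\dots,1)$, and $L_q$ kills the second summand. Hence $J_{p,q}\otimes\Z_\ell=M_\ell/L_qM_\ell\simeq\T_\ell/L_q\T_\ell$. Finally, $L_q$ is the value of $x^2-T_qx+q$ at $x=1$.
\end{proof}

\section{The Galois image}\label{sec:image}

\begin{proposition}[Ribet]\label{prop:image}
We have $\rho(G_\Q)=\GG_\ell$.
\end{proposition}

Put $F_i=\cO_i/\ell\cO_i$ and $F=\prod_iF_i$, so that $J_0(p)[\ell]=\bigoplus_iF_i^2$. Each ring homomorphism $\phi\colon\T\to\Fl$ gives a reduction $\rho_\phi\colon G_\Q\to\GL_2(\Fl)$ of $\rho$. Write $\chi$ for the cyclotomic character modulo $\ell$. Let $\psi$ be a fundamental character of level two of the inertia group $I_\ell$; it has order $\ell^2-1$, and $\psi^{\ell+1}=\chi|_{I_\ell}$. Here are the results that we quote.

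\begin{itemize}
\item[(A)] (Mazur \cite[II.9.7, II.14.2]{Mazur}.) Since $\ell\nmid 2n$, each $F_i^2$ is an irreducible $F_i[G_\Q]$-module.\footnote{Mazur's Hecke algebra also contains the Atkin--Lehner involution. It contains $\T$ with finite index, and this index is prime to $\ell$ because its square divides $\Disc(\T)$.}
\item[(B)] At $p$, the variety $J_0(p)$ has purely toric reduction and a component group of order $n$ \cite[Appendix]{Mazur}. So, by rigid uniformization \cite{BX}, there are a finite unramified extension $K/\Q_p$ and a $G_K$-isomorphism $J_0(p)(\overline K)\simeq(\overline K^\times)^{n-1}/\Lambda$, where the valuation $v$ maps $\Lambda\subset(K^\times)^{n-1}$ isomorphically onto a subgroup of index $n$ in $\Z^{n-1}$. In particular, there is an exact sequence of $G_K$-modules
\begin{equation}\label{eq:tate}
0\longrightarrow\bmu_\ell^{n-1}\longrightarrow J_0(p)[\ell]\xrightarrow{\,x\mapsto x^\ell\,}\Lambda/\Lambda^\ell\longrightarrow0.
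\end{equation}
\item[(C)] (Deligne, Fontaine; see \cite[Thms.~2.5, 2.6]{Edixhoven}.) Let $\ell\neq p$. If $\phi(T_\ell)\neq0$, the constituents of $\rho_\phi$ on a decomposition group at $\ell$ are $\eta$ and $\chi\eta^{-1}$, where $\eta$ is unramified and $\eta(\Frob_\ell)=\phi(T_\ell)$. If $\phi(T_\ell)=0$, the constituents on $I_\ell$ are $\psi$ and $\psi^\ell$.
\end{itemize}

\subsection{Two consequences of the local structure}

\begin{lemma}\label{lem:transvection}
Some $\sigma\in G_\Q$ acts on every $F_i^2$ as $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, in suitable bases.
\end{lemma}

\begin{proof}
Replace $K$ by $K(\bmu_\ell)$. This multiplies the normalized valuation by a divisor of $\ell-1$, so the index of $v(\Lambda)$ remains prime to $\ell$. Let $\zeta$ generate $\bmu_\ell$. By Kummer theory, some $\sigma\in G_K$ satisfies $\sigma(y^{1/\ell})=\zeta^{v(y)}y^{1/\ell}$ for all $y\in K^\times$. In \eqref{eq:tate}, the operator $\sigma-1$ kills $\bmu_\ell^{n-1}$ and induces the isomorphism $y\mapsto\zeta^{v(y)}$ from $\Lambda/\Lambda^\ell$ to $\bmu_\ell^{n-1}$. Its kernel thus equals its image. The same then holds on each summand $F_i^2$, where $\sigma-1$ is therefore nonzero and nilpotent.
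\end{proof}

\begin{lemma}\label{lem:separate}
If $\rho_\phi$ and $\rho_{\phi'}$ are conjugate as maps to $\PGL_2(\Fl)$, then $\phi=\phi'$.
\end{lemma}

\begin{proof}
We have $\rho_{\phi'}\simeq\epsilon\otimes\rho_\phi$ for a character $\epsilon$, and taking determinants gives $\epsilon^2=1$. On any inertia group, $\epsilon$ is the ratio of a constituent of $\rho_{\phi'}$ to a constituent of $\rho_\phi$. Away from $\ell$ these constituents are trivial; at $p$ this follows from \eqref{eq:tate}. At $\ell$ they lie among $1,\psi,\psi^\ell,\psi^{\ell+1}$, by (C) if $\ell\neq p$ and by \eqref{eq:tate} if $\ell=p$. So $\epsilon|_{I_\ell}=\psi^e$ with $|e|\leq\ell+1<(\ell^2-1)/2$, and $\epsilon^2=1$ forces $e=0$. Being unramified at every prime, $\epsilon$ is trivial.

Traces now give $\phi(T_q)=\phi'(T_q)$ for $q\nmid p\ell$. If $\ell\neq p$, then (C) gives the same for $q=\ell$. These operators generate $\T$.
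\end{proof}

\subsection{Groups containing a transvection}
Let $\PGL_2(\Fl)$ act on $\mathbf P^1(\Fl)$, and let $\tau(z)=z+1$. Call a finite subgroup $H$ \emph{standard} if $\tau\in H$ and $0$ lies in the $H$-orbit of $\infty$.

\begin{lemma}\label{lem:pgl}
Let $H$ be standard, and let $A=\{a\in\Fl:(z\mapsto z+a)\in H\}$.
\begin{itemize}
\item[(a)] The set $A$ is a field, and $\PSL_2(A)\subset H\subset\PGL_2(A)$.
\item[(b)] Let $H'$ be standard, with field $A'$. An isomorphism $\theta\colon H\to H'$ with $\theta(\tau)=\tau$ is, up to conjugation, induced by a field isomorphism $A\to A'$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $u=\#A$, a power of $\ell$ with $u\geq5$, and let $\Omega$ be the orbit of $\infty$. The additive group $A$ acts freely on $\Omega\setminus\{\infty\}$, so $N:=\#\Omega=ju+1$ for some $j\geq1$. We first show that $j=1$.

The stabilizer of $\infty$ consists of maps $z\mapsto cz+b$. Its order is $us$, where $s$ is the order of the group of multipliers $c$. Conjugating $\tau$ shows that each $c$ lies in $A\setminus\{0\}$, so $s\leq u-1$. As $\#H=Nus$ and $\ell\nmid Ns$, the translations form an $\ell$-Sylow subgroup of $H$. Taking fixed points therefore matches the $\ell$-Sylow subgroups with the points of $\Omega$. There are $N(u-1)$ elements of order $\ell$, each with one fixed point, and all other nontrivial elements have two. Hence the number of pairs $(h,z)$ with $h\neq1$, $hz=z$ and $z\notin\Omega$ is
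\[2(\#H-1)-N(u-1)-N(us-1)=\#H-m,\qquad\text{where } m=N(u-2)+2.\]
An orbit $O\neq\Omega$ contributes $\#H-\#O$ pairs, which is either zero or at least $\#H/2$. So at most one orbit contributes, and $m$ is either its size or $\#H$. In both cases $m$ divides $Nus$. Since $\gcd(m,N)=\gcd(2,N)$, it divides $\gcd(2,N)us$, and thus
\[j(u-2)+1=m/u\leq\gcd(2,N)(u-1).\]
This excludes $j\geq3$, because $u>3$. It also excludes $j=2$, because then $N$ is odd.

So $\Omega=A\cup\{\infty\}$, and $H$ is doubly transitive on $\Omega$. Choose $w\in H$ exchanging $0$ and $\infty$. Any such map has the form $w(z)=\beta/z$, and so satisfies
\begin{equation}\label{eq:hua}
w\bigl(w(a)+w(1-a)\bigr)=a-a^2\qquad(a\neq0,1).
\end{equation}
As $w$ preserves $A\setminus\{0\}$, the group $A$ is closed under squaring. It is then closed under products, since $2ab=(a+b)^2-a^2-b^2$, so it is a finite field. Elements of $H$ send $0,1,\infty$ into $\Omega=\mathbf P^1(A)$, whence $H\subset\PGL_2(A)$. The translations and their conjugates by $w$ are the upper and lower unipotent matrices over $A$, and these generate $\PSL_2(A)$.

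(b) Since $\theta$ matches the Sylow subgroups of $H$ with those of $H'$, it defines a bijection $f\colon\mathbf P^1(A)\to\mathbf P^1(A')$ with $f(hz)=\theta(h)f(z)$ and $f(\infty)=\infty$. After conjugating $\theta$ by a translation in $H'$, we have $f(0)=0$. Then $\theta$ takes translation by $a$ to translation by $f(a)$, so $f$ is additive and $f(1)=1$. The map $\theta(w)$ exchanges $0$ and $\infty$, so it too satisfies \eqref{eq:hua}. Applying $f$ to \eqref{eq:hua} therefore gives $f(a^2)=f(a)^2$. Thus $f$ is a field isomorphism, and $\theta(h)=fhf^{-1}$ is obtained by applying $f$ to the entries of $h$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:image}}
Embed each $F_i$ in $\Fl$. Let $r_i\colon G_\Q\to\PGL_2(F_i)$ be the projective representation on $F_i^2$, with image $H_i$ and kernel $N_i$. By Lemma \ref{lem:transvection} we may assume that $r_i(\sigma)=\tau$ for all $i$. By (A), the group $H_i$ moves $\infty$, so it is standard after conjugation by a translation over $F_i$.

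The field of $H_i$ is all of $F_i$. Otherwise two distinct embeddings of $F_i$ would agree on it, contradicting Lemmas \ref{lem:pgl}(a) and \ref{lem:separate}. So $H_i$ contains $S_i=\PSL_2(F_i)$, with index at most two. The group $S_i$ is simple and has trivial centralizer in $H_i$, so it lies in every nontrivial normal subgroup of $H_i$.

Let $i\neq j$. Then $N_j\neq N_i$, for otherwise Lemma \ref{lem:pgl}(b), applied to $r_jr_i^{-1}$, would contradict Lemma \ref{lem:separate}. Nor is $N_j\subsetneq N_i$, since proper quotients of $H_j$ have order at most two. Hence $r_i(N_j)\supset S_i$. If two normal subgroups of $G_\Q$ have $r_i$-images containing $S_i$, so does their intersection, because it contains their commutator and $[S_i,S_i]=S_i$. Therefore $r_i(\bigcap_{j\neq i}N_j)\supset S_i$, and the image of $(r_1,\dots,r_t)$ contains $\prod_iS_i$. Scalars do not affect commutators, and $\SL_2(F)$ is perfect. It follows that the closed group $\Gamma=\rho(G_\Q)\cap\SL_2(\T_\ell)$ maps onto $\SL_2(F)$.

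Now let $X$ be one of
\[\begin{pmatrix}0&a\\0&0\end{pmatrix},\quad\begin{pmatrix}0&0\\a&0\end{pmatrix},\quad\begin{pmatrix}a&a\\-a&-a\end{pmatrix}\qquad(a\in F),\]
and lift $1+X$ to $1+Y\in\Gamma$. Then $\ell\mid Y^2$, and $\ell^2\mid Y^\ell$ since $\ell\geq5$. The binomial theorem gives $(1+Y)^{\ell^k}\equiv1+\ell^kY\pmod{\ell^{k+1}}$ for $k=1$, and then by induction for all $k\geq1$. The matrices $X$ generate the additive group of trace zero matrices over $F$. So the image of $\Gamma$ modulo $\ell^{k+1}$ contains the kernel of $\SL_2(\T_\ell/\ell^{k+1})\to\SL_2(\T_\ell/\ell^k)$. By induction $\Gamma$ is dense in $\SL_2(\T_\ell)$, hence equal to it. Since $\det\rho$ maps onto $\Z_\ell^\times$, the proposition follows. \qed

\section{Proof of Theorem \ref{thm:haar}}\label{sec:haar}

Let $v_i$ be the valuation on the factor $\cO_i$. For $a\in\T_\ell$, the module $\T_\ell/a\T_\ell$ is either infinite or equal to $G_\bk$ with $k_i=v_i(a)$. By Lemma \ref{lem:coker}, both sides in the theorem vanish unless $G\simeq G_\bk$ for some $\bk$. In that case, for $q\nmid p\ell$, we have $J_{p,q}[\ell^\infty]\simeq G$ exactly when $\rho(\Frob_q)$ lies in
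\[C_\bk=\{g\in\GG_\ell: v_i(\det(g-1))=k_i\text{ for all }i\}.\]
This set is stable under conjugation, and membership in it depends only on $g$ modulo $\ell^{1+\max k_i}$. By Proposition \ref{prop:image} and Chebotarev's theorem, the primes in question have density $\mu(C_\bk)$. \qed

\section{Computing the distribution}\label{sec:count}

\begin{lemma}\label{lem:class}
Let $R$ be a finite commutative local ring, and suppose that $D$ and $D-1$ are units of $R$. Among the matrices $g\in\GL_2(R)$ of determinant $D$, the proportion with $\det(g-1)=0$ is $1/\#R^\times$.
\end{lemma}

\begin{proof}
The two conditions on $g$ say that its characteristic polynomial is $(x-1)(x-D)$. If they hold, then $(g-1)/(D-1)$ is an idempotent of trace $1$, by Cayley--Hamilton. As $R$ is local, its kernel and image are free of rank one. So the matrices being counted are exactly the conjugates of $\diag(1,D)$. The centralizer of this matrix is the diagonal subgroup, so there are $\#\GL_2(R)/(\#R^\times)^2$ conjugates. The number of matrices of determinant $D$ is $\#\GL_2(R)/\#R^\times$.
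\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Since $\det\rho(\Frob_q)=q$, the argument of Section \ref{sec:haar} shows that the relative density is the probability of $C_\bk$ conditional on $\det g\not\equiv1\pmod\ell$. A Haar-random $g\in\GG_\ell$ can be written as $\diag(1,D)h$, where $D\in\Z_\ell^\times$ and $h\in\prod_i\SL_2(\cO_i)$ are independent and Haar-random.

Fix $D\not\equiv1\pmod\ell$. The components $g_i\in\GL_2(\cO_i)$ are then independent, and for $k\geq1$ the reduction of $g_i$ modulo $\ell^k$ is uniform among the matrices of determinant $D$. Put $\lambda=\ell^{d_i}$. By Lemma \ref{lem:class}, the event $v_i(\det(g-1))\geq k$ has probability
\[\frac1{\#(\cO_i/\ell^k\cO_i)^\times}=\frac1{\lambda^{k-1}(\lambda-1)},\]
which is also the probability that a random unit of $\cO_i$ is $1$ modulo $\ell^k$. Taking differences, the valuation equals $k\geq1$ with probability $\lambda^{-k}$, and equals $0$ with probability $1-1/(\lambda-1)$. These numbers do not depend on $D$, and their product over $i$ is the stated formula.
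\end{proof}

\section{An example}

Take $p=37$ and $\ell=5$, so that $\T_5=\Z_5\times\Z_5$ \cite[\S6.1]{MS}. For $D\in\{2,3,4\}$, the class of $\diag(1,D)$ in $\GL_2(\F_5)$ contains $480/16=30$ of the $120$ matrices of determinant $D$. For $q\not\equiv1\pmod5$, the two components of $J_{37,q}[5^\infty]$ are therefore nonzero with probability $1/4$ each, independently. The group is cyclic unless both are nonzero, so it is cyclic with probability $15/16$, as found in \cite{MS}.

\end{document}
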